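\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spr}{\mathcal{B}}
\newcommand{\dspr}{\mathcal{B}^{\Delta}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\KF}{\mathsf{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spn}{span}

\title{Delta Springer varieties with any number of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
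\subjclass[2020]{Primary: 14M15; Secondary: 05E10, 14B05, 20C08}
\keywords{Springer theory, singularities of irreducible components, degenerate affine Hecke algebra}

\begin{document}

\begin{abstract}
We determine all $\Delta$-Springer varieties whose irreducible components are all smooth, and all those whose components are all iterated Grassmannian bundles. For the varieties attached to the Delta conjecture, we decide the smoothness of each individual component. We also construct an explicit action of the degenerate affine Hecke algebra on the cohomology of every $\Delta$-Springer variety and decompose each degree into simple modules. The top degree is always simple. These results extend theorems of Lacabanne--Vaz--Wilbert from two-row partitions to all partitions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible components of a Springer fiber of type $A$ are easy to list, since they correspond to standard tableaux \cite{Spa76}, but their singularities are poorly understood. For hooks and for two-row partitions they are iterated bundles \cite{Fun03}. Fresse and Melnikov \cite{FrMe10} found the complete list of Jordan types for which no component is singular.

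Griffin, Levinson and Woo \cite{GLW24} placed the Springer fibers in the larger family of $\Delta$-Springer varieties $\dspr_{\lambda,m}$. Here $\lambda=(\lambda_1,\ldots,\lambda_s)$ is a partition, $0\leq m\leq\lambda_s$, and $m=0$ gives back the Springer fiber. The cohomology rings of these varieties are the rings of \cite{Gri21}. For $\lambda=((m+1)^s)$ one obtains the Haglund--Rhoades--Shimozono rings \cite{HRS18}, which model the Delta conjecture at $t=0$.

\subsubsection*{Motivation}

Lacabanne, Vaz and Wilbert \cite{LVW24} studied the case $s=2$. They proved that every component is an iterated $\PP^1$-bundle, and that every degree of the homology is a simple module over a degenerate affine Hecke algebra. Connor, Griffin and Purohit \cite{CGP24} then proved that the components are iterated Grassmannian bundles when $m=1$ and $\lambda$ has two columns. To our knowledge these are the strongest earlier smoothness results for $m>0$, and the Hecke action has been constructed only for $s=2$. Our aim is to find the exact range in which the conclusions of \cite{LVW24} hold.

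\subsubsection*{What we do in this paper}

Our first result settles the geometric question for all $\lambda$ and $m$. Iterated bundles are understood in the broad sense of Definition~\ref{def:iterated}. For $s\leq2$ every component is an iterated bundle by \cite{LVW24}, so we only state the remaining cases.

\begin{mainthm}[Section~\ref{sec:classification}]\label{main:class}
Let $\lambda$ have $s\geq3$ parts and let $0\leq m\leq\lambda_s$. All irreducible components of $\dspr_{\lambda,m}$ are smooth, respectively iterated bundles, if and only if $\lambda$ occurs in the corresponding entry of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}\upshape\small
\begin{tabular}{c|l|l}
 & all components smooth & all components iterated bundles\\ \hline
$m=0$ & hooks, $(\lambda_1,\lambda_2,1)$, $(2,2,2)$ & hooks, $(2,2,1)$, $(2,2,2)$\\
$m=1$ & $(\lambda_1,\lambda_2,1^{s-2})$, two columns, $(\lambda_1,2,2)$ & hooks, two columns, $(3,2,2)$\\
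$m\geq2$ & $(m^s)$ & $(m^s)$
\end{tabular}
\end{center}
\end{mainthm}

The first entry of the row $m=0$ is the theorem of \cite{FrMe10}, which we use in the proof. We claim no novelty for that row.

Main Theorem~\ref{main:class} shows that the varieties attached to the Delta conjecture usually have singular components. We identify these components in Section~\ref{sec:components}.

\begin{mainthm}[Theorem~\ref{thm:column}]
Let $\lambda=((m+1)^k,m^{s-k})$. The components of $\dspr_{\lambda,m}$ are indexed by the words with $m$ letters $\wa$ and $k$ letters $\wb$, starting with $\wb$ if $k=s$. A component is smooth if and only if at most one letter $\wa$ has at least $1$ and at most $s-2$ letters $\wb$ to its right. Every smooth component is an iterated bundle.
\end{mainthm}

The case $m=1$ is due to \cite{CGP24}. We do not obtain such a criterion for individual components when $\lambda$ is arbitrary. It would include the corresponding problem for Springer fibers.

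In Section~\ref{sec:hecke} we turn to cohomology. Put $N=|\lambda|-m(s-1)$ and $D=\dim\dspr_{\lambda,m}$, and let $\KF_{\nu\lambda}(q)$ be the Kostka--Foulkes polynomial.

\begin{mainthm}[Theorems~\ref{thm:action} and~\ref{thm:decomp}, Corollary~\ref{cor:simple}]
For all $\lambda$ and $m$, the action of $S_N$ on $H^*(\dspr_{\lambda,m})$ extends to an explicit, degree preserving, semisimple action of the degenerate affine Hecke algebra. The simple module of skew shape $\nu/(m^{s-1})$ has graded multiplicity $q^D\KF_{\nu\lambda}(q^{-1})$. The top degree is always simple. All nonzero degrees are simple if and only if $s\leq2$, or $(\lambda,m)=((1^s),1)$, or $(\lambda,m)=((1,1,1),0)$.
\end{mainthm}

For $s=2$ this action is dual to the one in \cite{LVW24}. Restricting to $S_N$ recovers the skewing formula of Gillespie and Griffin \cite{GiGr24}, which our proof does not use.

\subsubsection*{Conventions}

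We work over $\C$, with reduced varieties and with singular cohomology with complex coefficients. ``Component'' means irreducible component. The \emph{type} of a finite-dimensional $\C[z]$-module on which $z$ is nilpotent is the Jordan type of $z$. We write $\nn(\mu)=\sum_i(i-1)\mu_i$, and $\mu\pm\varepsilon_r$ for $\mu$ with a box added to or removed from row $r$. In graded multiplicities, $H^{2d}$ is counted by $q^d$.

\section{\texorpdfstring{$\Delta$}{Delta}-Springer varieties}

\subsection{Springer fibers and iterated bundles}

\begin{defn}\label{def:iterated}
The class of \emph{iterated bundles} is the smallest class of smooth projective varieties which contains the Grassmannians and which contains the total space of a fiber bundle whenever it contains the base and the fiber. A smooth irreducible projective variety is \emph{obstructed} if its cohomology ring is concentrated in even degrees and is not a complete intersection.
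\end{defn}

Local triviality may be taken in the analytic topology here. The bundles that we construct are all Zariski locally trivial.

\begin{lem}\label{lem:obstructed}
An obstructed variety is not an iterated bundle. A fiber bundle over a projective space with obstructed fiber is obstructed, and so is the projectivization of a vector bundle on an obstructed variety.
\end{lem}

\begin{proof}
Let $X\to B$ be a bundle with fiber $F$. Suppose that $B$ and $F$ have only even cohomology and that the monodromy on $H^*(F)$ is trivial. By Leray--Hirsch, $H^*(X)$ is free over $H^*(B)$, and $H^*(X)\otimes_{H^*(B)}\C=H^*(F)$. The target of a flat local homomorphism of Noetherian local rings is a complete intersection if and only if the source and the closed fiber are \cite{Avr75}. This gives the second assertion. Grassmannians are simply connected, and their cohomology rings are even complete intersections. By induction the same holds for all iterated bundles.
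\end{proof}

For a module $M$ of type $\mu$, the Springer fiber $\spr(M)=\spr_\mu$ is the variety of complete flags of submodules of $M$.

\begin{thm}\label{thm:springer}
The following statements are known.
\begin{enumerate}
\item Every component of $\spr_\mu$ has dimension $\nn(\mu)$ \cite{Spa76}.
\item All components of $\spr_\mu$ are smooth if and only if $\mu$ is a hook, has two rows, has the form $(\mu_1,\mu_2,1)$, or equals $(2,2,2)$ \cite{FrMe10}.
\item If $\mu$ is a hook or has two rows, all components are iterated bundles \cite{Fun03}. If $\mu$ has two columns, all smooth components are iterated bundles \cite{FMS15}.
\end{enumerate}
\end{thm}

\subsection{Definition and an ambient variety}

Let $\lambda$ be a partition of $n$ with $s$ parts, and let $0\leq m\leq\lambda_s$. Throughout the paper we put
\[
\mu=(\lambda_1-m,\ldots,\lambda_s-m),\qquad N=|\mu|+m,\qquad D=\nn(\mu)+m(s-1).
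\]

\begin{defn}[\cite{GLW24}]
Let $V$ have type $\lambda$. The $\Delta$-Springer variety $\dspr_{\lambda,m}$ consists of the flags $0=F_0\subset F_1\subset\cdots\subset F_N\subseteq V$ with $\dim F_i=i$, $zF_i\subseteq F_{i-1}$ and $z^mV\subseteq F_N$.
\end{defn}

For inductive arguments we also denote this variety by $Y(\mu,m,s)$, or just $Y$. We set $Y(\mu,0,s)=\spr_\mu$ whenever $\mu$ has at most $s$ rows.

We use the rank $s$ version of the Cautis--Kamnitzer variety \cite{CaKa08}, as \cite{LVW24} does for $s=2$. Let $E=(\C[z,z^{-1}]/\C[z])^s$. The operator $z$ is surjective on $E$ with kernel of dimension $s$, and $E/F\cong E$ for every finite-dimensional submodule $F$. Kernels and preimages of powers of $z$ are taken in $E$. The variety
\[
Y_N=\{0=F_0\subset\cdots\subset F_N\subset E\mid \dim F_i=i,\ zF_i\subseteq F_{i-1}\}
\]
is a tower of $\PP^{s-1}$-bundles. Fix a submodule $M\subset E$ of type $\mu$. Then $V=z^{-m}M$ has type $\lambda$ and $z^mV=M$. If $M\subseteq F_N$, then $F_N\subseteq V$ because $\dim F_N/M=m$. Therefore
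\[
Y(\mu,m,s)\cong Y_N(M):=\{F_\bullet\in Y_N\mid M\subseteq F_N\}.
\]
In particular, $Y(\emptyset,m,s)=Y_m$ is an iterated bundle, as observed in \cite{GLW24}. For $s=1$ the variety $Y$ is a point.

\begin{thm}[{\cite[Main Theorem 1]{LVW24}}]\label{thm:LVW}
Every component of $Y(\mu,m,2)$ is an iterated $\PP^1$-bundle.
\end{thm}

\section{Irreducible components}\label{sec:components}

\subsection{Parametrization by words}

To $F_\bullet\in Y_N(M)$ we attach a word $w$ of length $N$, with $w_i=\wa$ if $F_i\cap M=F_{i-1}\cap M$ and $w_i=\wb$ otherwise. It has $m$ letters $\wa$. Let $Y_w$ be the locally closed set of flags with word $w$. The distinct spaces $F_i\cap M$ form a flag $G_\bullet\in\spr(M)$, and we obtain a morphism $\rho_w\colon Y_w\to\spr(M)$.

The components and their dimension were first determined in \cite{GLW24}. The following description is better suited to our purposes.

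\begin{prop}\label{prop:components}
Let $C$ be a component of $\spr(M)$. If $\rho_w^{-1}(C)$ is nonempty, its closure $K_{w,C}$ is a component of $Y$ of dimension $D$. Every component is of this form for a unique pair $(w,C)$.
\end{prop}

\begin{proof}
Starting from $G_\bullet$, we construct the spaces $F_i$ in order. Suppose that $F_{i-1}\cap M=G_c$. If $w_i=\wb$, we must take $F_i=F_{i-1}+G_{c+1}$. This space satisfies $zF_i\subseteq F_{i-1}$ and $F_i\cap M=G_{c+1}$. If $w_i=\wa$, then $F_i/F_{i-1}$ is any line in $z^{-1}F_{i-1}/F_{i-1}\cong\C^s$ not contained in the image of $M$.

Thus $\rho_w$ is a composition of open immersions and of $m$ projective bundles with fiber $\PP^{s-1}$. Hence $\rho_w^{-1}(C)$ is either empty, or irreducible of dimension $D$ with dense image in $C$. The claims follow because the sets $Y_w$ partition $Y$.
\end{proof}

To identify $K_{w,C}$, it is therefore enough to find a closed irreducible subset of $Y$ containing $\rho_w^{-1}(C)$. Here is a first example. For $zM=0$ it is \cite[Theorem 3.1]{CGP24}.

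\begin{lem}\label{lem:late}
Let $m=1$, and let $K_{w,C}$ be a component with $w_j=\wa$. Suppose that $zM\subseteq G_{j-1}$ for all $G_\bullet\in C$. Let $C'$ be the image of $C$ under $G_\bullet\mapsto(G_1,\ldots,G_{j-1})$. Then $C$ is a flag bundle over $C'$, and $K_{w,C}$ is a flag bundle over a projective bundle over $C'$.
\end{lem}

\begin{proof}
Since $z$ kills $M/G_{j-1}$, every completion of a point of $C'$ to a complete flag of $M$ lies in $\spr(M)$. These completions form an irreducible set containing $C$, so this set equals $C$.

Now choose $(F_1,\ldots,F_{j-1})\in C'$, then a line $F_N/M$ in $z^{-1}F_{j-1}/M$, and then any complete flag in $F_N/F_{j-1}$. This gives a closed irreducible subset of $Y$. It contains $\rho_w^{-1}(C)$, because $F_N=M+F_j$ on $Y_w$.
\end{proof}

\subsection{Adding and removing boxes}

The next two lemmas adapt the inductive criterion of \cite[Section 2]{FrMe10}. Let $R=\End_{\C[z]}(V)$ and $\Gamma=R^\times$. The group $\Gamma$ preserves $M$ and acts on $Y$.

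\begin{lem}\label{lem:orbit}
Let $W$ be a finite-dimensional $R$-module, let $\pi\colon Y\to\PP(W)$ be $\Gamma$-equivariant, and let $\cO=\Gamma[u]$ with $0\neq u\in W$. Then $\cO$ is open in $\PP(Ru)$. The components of $\pi^{-1}(\cO)$ are the sets $\Gamma K'$, with $K'$ a component of $\pi^{-1}[u]$, and $\Gamma K'\to\cO$ is a Zariski locally trivial bundle with fiber $K'$.
\end{lem}

\begin{proof}
The group $\Gamma$ is open in $R$, and $g\mapsto gu$ is a linear surjection $R\to Ru$. This gives the first claim. Choose a linear section of this surjection sending $u$ to $1$. Its values near $u$ are invertible. Restricting it to an affine chart gives a local section of $\Gamma\to\cO$, whose translates trivialize $\pi$ over $\cO$. The stabilizer of $[u]$ is open in the vector space $\{g\in R\mid gu\in\C u\}$. It is therefore connected, and it preserves each $K'$.
\end{proof}

Decompose $V$ into Jordan blocks, numbered by the rows of $\lambda$. Put $\mu_0=\infty$ and $\mu_{s+1}=0$.

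\begin{lem}\label{lem:moves}
Lemma~\ref{lem:orbit} applies in the following situations.
\begin{enumerate}
\item[(a)] Let $\mu_r>\mu_{r+1}$, let $\pi(F_\bullet)=F_1$, and let $u$ span the socle of block $r$. Then $\dim\cO=r-1$ and $\pi^{-1}[u]\cong Y(\mu-\varepsilon_r,m,s)$. If $\mu_r=\mu_1$, then $\cO=\PP^{r-1}$.
\item[(b)] Let $m\geq1$ and $\mu_s=0$, let $\pi(F_\bullet)=F_1$, and let $u$ span the socle of block $s$. Then $\cO=\PP(\ker z)\setminus\PP(M\cap\ker z)$ and $\pi^{-1}[u]\cong Y(\mu,m-1,s)$.
\item[(c)] Let $m=1$, $r\leq s$ and $\mu_{r-1}>\mu_r$, let $\pi(F_\bullet)=F_N/M$, and let $u\in V/M$ be the class of a generator of block $r$. Then $\dim\cO=s-r$ and $\pi^{-1}[u]\cong\spr_{\mu+\varepsilon_r}$. If $\mu_r=\mu_s$, then $\cO=\PP^{s-r}$.
\end{enumerate}
In each case $\Gamma K'$ is a dense open subset of a component of $Y$. It is the whole component if $\cO$ is a projective space.
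\end{lem}

\begin{proof}
Block $r$ embeds in block $i$ if and only if $\lambda_i\geq\lambda_r$, and it surjects onto block $i$ if and only if $\lambda_i\leq\lambda_r$. Moreover, a general linear group acts on the blocks of any given size. This determines $Ru$ and $\cO$.

In (a) and (b) the fiber is $Y_{N-1}((M+\C u)/\C u)$, formed in $E/\C u$. In (c) it is the Springer fiber of the fixed module $F_N$. In every case the fiber has pure dimension $D-\dim\cO$. Thus $\Gamma K'$ is locally closed and irreducible of dimension $D$. It is closed if $\cO$ is.
\end{proof}

Repeated use of (a) gives the following.

\begin{cor}\label{cor:monotone}
If $Y(\kappa,m,s)$ has a singular component and the diagram of $\mu$ contains that of $\kappa$, then $Y(\mu,m,s)$ has a singular component.
\end{cor}

\subsection{Special case: one column}

Let $\mu=(1^k)$ with $0\leq k\leq s$. Then $M\subseteq\ker z$ and $\spr(M)$ is irreducible, so we write $K_w$ for $K_{w,C}$. In the proof of Proposition~\ref{prop:components}, a step with $w_i=\wa$ is possible exactly when fewer than $s$ letters $\wb$ follow it. Hence every word indexes a component, except the words starting with $\wa$ when $k=s$.

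Call an occurrence of $\wa$ \emph{critical} if the number of letters $\wb$ to its right belongs to $\{1,\ldots,s-2\}$.

\begin{thm}\label{thm:column}
If $w$ has at most one critical letter, then $K_w$ is an iterated bundle. Otherwise $K_w$ is singular.
\end{thm}

\begin{proof}
We begin with three reductions.
\begin{enumerate}
\item[(i)] If $w=w'\wa$, then $K_w$ is a $\PP^{s-1}$-bundle over $K_{w'}$. Indeed, the preimage of $K_{w'}$ in $Y_N$ is a closed irreducible subset of $Y$ containing $Y_w$.
\item[(ii)] Let $w'$ be $w$ with its first letter deleted. Since $F_i\cap(M+F_1)=(F_i\cap M)+F_1$, the set $Y_w$ meets the fiber in Lemma~\ref{lem:moves}(a) or (b) in $Y_{w'}$. Thus an open subset of $K_w$ is a bundle with fiber $K_{w'}$. If $w_1=\wb$, then $K_w$ itself is such a bundle, with base $\PP(M)$.
\item[(iii)] Let $w=\wa w'$ and $k=s-1$. On $Y_w$ we have $M+F_1=\ker z$. Hence $K_w$ lies in the component $K_{\wb w'}$ of $Y_N(\ker z)$. They coincide, because their dimensions $\binom{s-1}{2}+m(s-1)$ and $\binom s2+(m-1)(s-1)$ agree. By (ii), $K_w$ is a bundle over $\PP^{s-1}$ with fiber $K_{w'}$.
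\end{enumerate}
None of these deletions changes which of the remaining letters are critical.

Suppose that there is at most one critical letter. By induction on the length, we may assume that $w$ starts with $\wa$, ends with $\wb$, and that $k\leq s-2$. Every $\wa$ is then critical, so $w=\wa\wb^k$. Lemma~\ref{lem:late} with $j=1$ shows that $K_w$ is an iterated bundle.

Suppose that there are at least two critical letters. By (i) and (ii), we may delete all final letters $\wa$ and everything before the next-to-last critical letter. It remains to treat
\[
w=\wa\wb^p\wa\wb^{k-p},\qquad 0\leq p<k\leq s-2.
\]
Let $\widetilde X$ be the variety of triples $(H,P,Q)$ of subspaces of dimensions $k+1$, $p+1$ and $k+2$ such that
\[
M\subset H\subseteq\ker z,\qquad P\subseteq H,\qquad H\subset Q\subseteq z^{-1}P.
\]
Choosing the spaces in this order exhibits $\widetilde X$ as a tower of Grassmannian bundles. Let $f\colon\widetilde X\to X$ be the map which forgets $H$, where $X$ is its image. The flags $F_\bullet$ with $(F_{p+1},F_N)\in X$ form a closed irreducible subset of $Y$, since $z$ kills $P$ and $Q/P$. This subset contains $Y_w$, as one sees by taking $H=M+F_1$. So $K_w$ is a bundle over $X$ whose fiber is a product of two flag varieties. We must show that $X$ is singular.

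The fiber of $f$ over $(P,Q)$ consists of the $H$ with $M+P\subseteq H\subseteq Q\cap\ker z$. Thus $f$ is injective outside
\[
\Sigma=\{(H,P,Q)\in\widetilde X\mid P\subseteq M,\ Q\subseteq\ker z\},
\]
while $\Sigma$ is a union of fibers isomorphic to $\PP^1$. The set $\Sigma$ is nonempty because $p+1\leq k\leq s-2$. Each of its two defining conditions has codimension $p+1$ in the corresponding step of the tower, so $\Sigma$ has codimension $2p+2\geq2$.

An injective holomorphic map between manifolds of equal dimension is a local isomorphism. If $X$ were smooth, $\Sigma$ would therefore be exactly the zero set of the Jacobian determinant of $f$. It would then have codimension one, a contradiction.
\end{proof}

\begin{exe}
For $\lambda=(3,2,2)$ and $m=2$, the component $K_{\wa\wa\wb}$ is singular of dimension $4$. In the case of the Delta conjecture, with $k=s\geq2$, there are $m+1$ words without a critical letter and $(k-2)m$ words with exactly one. Hence exactly $(k-1)m+1$ of the $\binom{m+k-1}{k-1}$ components are smooth.
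\end{exe}

\section{The classification}\label{sec:classification}

Theorem~\ref{thm:column} and Corollary~\ref{cor:monotone} will take care of $m\geq2$. Most of this section concerns $m=1$.

\subsection{Two singular components}

\begin{prop}\label{prop:singular}
The varieties $Y((2,2,1),1,3)$ and $Y((2,1,1),1,s)$, for $s\geq4$, have singular components.
\end{prop}

\begin{proof}
The Springer fiber $\spr_{(3,2,2)}$ has a singular component. By Lemma~\ref{lem:moves}(c) with $r=1$, so does $Y((2,2,2),1,3)$. Now apply Lemma~\ref{lem:moves}(a) to this variety with $r=3$. The orbit $\cO$ is all of $\PP(\ker z)$. Hence every component is a bundle over $\PP^2$ whose fiber is a component of $Y((2,2,1),1,3)$. One of these fibers must be singular.

Let $\mu=(2,1,1)$ and $s\geq4$. Write
\[
V=\spn(e_1,e_2,e_3)\oplus W\oplus W'\oplus H,
\]
where $z$ acts by $e_3\mapsto e_2\mapsto e_1\mapsto0$, maps $W'$ isomorphically onto $W$, and kills $W\oplus H$. Here $\dim W=2$, $\dim H=s-3$ and $M=\spn(e_1,e_2)\oplus W$. Let $H_1\subset H$ be an affine hyperplane not containing $0$.

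Given $h\in H_1$, $u,y\in W$ and $\varphi,\psi\in W^*$, put $v=h+y'$, where $y'\in W'$ and $zy'=y$. Define
\[
F_1=\C(e_1+u),\quad F_3=\C e_1+\{x+\varphi(x)e_2+\psi(x)v\mid x\in W\},\quad F_5=M+\C v.
\]
The parameters can be read off from these spaces in affine charts. So this is a locally closed embedding of $H_1\times W^2\times(W^*)^2$ in a product of Grassmannians.

Fix a symplectic form $\omega$ on $W$. Let $\Xi$ be the set of quadruples
\[
(u,y,\varphi,\psi)=\bigl(t_1\ell,\ t_2\ell,\ t_3\,\omega(\ell,\cdot),\ t_4\,\omega(\ell,\cdot)\bigr),\qquad \ell\in W,\quad t_1t_3=t_2t_4.
\]
This is the affine cone over the Segre variety $\PP^1\times\PP^1\times\PP^1\subset\PP^7$. It is irreducible of dimension $4$ and singular at the origin. For parameters in $H_1\times\Xi$ we have $e_1,\ell\in F_3$. Hence $F_1\subset F_3\subset F_5$ and
\[
zF_1=0,\qquad zF_3\subseteq\C(t_3e_1+t_2t_4\ell)\subseteq F_1,\qquad zF_5\subseteq\spn(e_1,\ell)\subseteq F_3.
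\]
Adding arbitrary intermediate spaces $F_2$ and $F_4$ gives a locally closed subset of $Y$ which is a $(\PP^1\times\PP^1)$-bundle over $H_1\times\Xi$. It is irreducible and singular, of dimension $(s-4)+4+2=D$. Its closure is a singular component.
\end{proof}

\subsection{The smooth families}

\begin{prop}\label{prop:tworows}
Let $s\geq3$ and let $\mu$ have at most two rows.
\begin{enumerate}
\item All components of $Y(\mu,1,s)$ are smooth.
\item If $\mu$ has one row, they are iterated bundles.
\item If $\mu$ contains $(2,1)$, then both $Y(\mu,1,s)$ and $\spr_{(\mu_1+1,\mu_2+1,1)}$ have an obstructed component.
\end{enumerate}
\end{prop}

\begin{proof}
(1) First let $s=3$, so that $\lambda=(\mu_1+1,\mu_2+1,1)$. For $F_\bullet\in Y$, the quotient $V/F_N$ has dimension $2$ and is killed by $z$. So the bundle $\PP(V/F_N)$ over a component $K$ of $Y$ is a closed irreducible subvariety of $\spr_\lambda$. Its dimension is $D+1=\nn(\lambda)$, hence it is a component of $\spr_\lambda$. It is smooth by Theorem~\ref{thm:springer}, and so is $K$.

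For general $s$, write $V=V_0\oplus H$, where $V_0$ is the sum of the first two blocks. Then $zH=0$ and $M=zV_0$. The open sets
\[
Y'=\{F_N\not\subseteq M\oplus H\},\qquad Y''=\{F_N\not\subseteq V_0\}
\]
cover $Y$. On $Y'$ we have $F_N\cap H=0$. The projection $F'_\bullet$ of $F_\bullet$ to $V_0$ is therefore a point of $Y(\mu,1,2)$, and $F_\bullet$ is the graph over $F'_\bullet$ of a linear map $F'_N\to H$ vanishing on $M$. Conversely, every such linear map commutes with $z$, since $zF'_N\subseteq M$. Thus $Y'$ is a vector bundle over $Y(\mu,1,2)$.

On $Y''$, the projection of $F_N$ to $H$ is a line $\ell$. The resulting map $Y''\to\PP(H)$ is $GL(H)$-equivariant, hence Zariski locally trivial. Its fiber over $\ell$ is open in the variety $Y(\mu,1,3)$ formed in $V_0\oplus\ell$.

Having only smooth components is a Zariski local property, preserved by products with smooth varieties. So (1) follows from Theorem~\ref{thm:LVW} and the case $s=3$.

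(2) The variety $\spr(M)$ is a single flag $G_\bullet$. Let $w=\wb^p\wa\wb^{|\mu|-p}$. If $p=|\mu|$, the component is $\PP^{s-1}$. Otherwise consider the flags with
\[
F_i=G_i\ \ (i\leq p),\qquad G_{p+1}\subset F_{p+2}\subseteq z^{-1}G_p,\qquad F_{i+1}=F_{p+2}+G_i\ \ (i\geq p+1),
\]
and with $F_{p+1}$ arbitrary between $F_p$ and $F_{p+2}$. These spaces have the required dimensions, since $M\cap z^{-1}G_p=G_{p+1}$. The flags form a $\PP^1$-bundle over $\PP^{s-2}$ which lies in $Y$ and contains $Y_w$. It is therefore the component indexed by $w$.

(3) Start with $\mu=(2,1)$ and put $S=M\cap\ker z$. Let
\[
X=\{(F_1,F_3,F_4)\mid F_1\subset S\subset F_3\subset F_4\subseteq z^{-1}S,\ zF_3\subseteq F_1,\ M\subset F_4\}.
\]
Map $X$ to $\PP(z^{-1}S/S)=\PP^{s-1}$ by taking $F_3/S$. The choice of $F_1$ blows up the linear subspace $\PP(\ker z/S)$, of codimension two. The choice of $F_4$ blows up the point $M/S$, which lies outside that subspace. So $X$ is the blow-up of $\PP^{s-1}$ along these two disjoint centers.

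The hyperplane class $h$ and the exceptional classes $c_1,c_2$ form a basis of $H^2(X)$. If $c_2$ comes from the point, then $hc_2=c_1c_2=0$. In a minimal presentation of $H^*(X)$, these are independent relations of the lowest possible degree. They thus belong to a minimal set of relations. They have a common factor, so they are not a regular sequence, and $X$ is obstructed.

Adding $F_2$ gives a $\PP^1$-bundle over $X$ which lies in $Y$ and has dimension $s=D$. This is an obstructed component. Any two-row partition containing $(2,1)$ can be reduced to $(2,1)$ by repeatedly removing the bottom box of its last column. Lemma~\ref{lem:moves}(a) with $\mu_r=\mu_1$ and Lemma~\ref{lem:obstructed} now give an obstructed component of $Y(\mu,1,s)$. For $s=3$, the bundle $\PP(V/F_N)$ over it is an obstructed component of $\spr_{(\mu_1+1,\mu_2+1,1)}$.
\end{proof}

\begin{prop}\label{prop:a11}
Let $c\geq2$. All components of $Y((c,1,1),1,3)$ are smooth. They are all iterated bundles if and only if $c=2$.
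\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:moves}(c) with $r=2$. Then $\cO=\PP^1$, and $\pi^{-1}(\cO)$ is the closed set where $z^cF_N=0$. The components of $Y$ contained in this set are bundles over $\PP^1$, whose fibers run through the components of $\spr_{(c,2,1)}$. By Theorem~\ref{thm:springer} they are smooth, and they are iterated bundles if $c=2$. If $c\geq3$, one of them is obstructed by Proposition~\ref{prop:tworows}(3) and Lemma~\ref{lem:obstructed}.

Let $K_{w,C}$ be any other component, with $w_j=\wa$. A general flag in $\rho_w^{-1}(C)$ has $F_N=M+\C v$ with $v\in F_j$ and $z^cv\neq0$. The independent vectors $zv,\ldots,z^cv$ lie in $G_{j-1}$, and $z^2v,\ldots,z^cv$ span $zM$, which has dimension $c-1$. Hence $zM\subseteq G_{j-1}$ on a dense subset of $C$, and so on all of $C$. Thus Lemma~\ref{lem:late} applies. Since $\mu$ is a hook, $C$ is smooth. It follows that $C'$ and $K_{w,C}$ are smooth.

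Finally let $c=2$, so that $\dim M=4$ and $j\geq3$. If $j\geq4$, then $C'\cong C$ is an iterated bundle. If $j=3$, then in general $G_2=\spn(zv,z^2v)$, which forces $G_1=zM$. So $C$ is the flag variety of $M/zM$, and $C'=\PP^2$. In both cases $K_{w,C}$ is an iterated bundle.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Main Theorem~\ref{main:class}]
Let $m\geq2$. If $\lambda=(m^s)$, then $Y=Y_m$ is an iterated bundle. Otherwise $\mu$ contains $(1)$. Since $s\geq3$, the word $\wa^m\wb$ has $m$ critical letters. So $Y((1),m,s)$ has a singular component by Theorem~\ref{thm:column}, and $Y$ has one by Corollary~\ref{cor:monotone}.

Let $m=1$. The three families in the first column of the table correspond to the following conditions: $\mu$ has at most two rows; $\mu$ has one column; $s=3$ and $\mu=(\mu_1,1,1)$. Their components are smooth by Proposition~\ref{prop:tworows}, Theorem~\ref{thm:column} and Proposition~\ref{prop:a11}. The same results and Lemma~\ref{lem:obstructed} show that, within these families, all components are iterated bundles exactly when $\mu$ has at most one row, or one column, or $s=3$ and $\mu=(2,1,1)$. This is the second column.

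Outside the three families, $\mu$ has at least three rows and $\mu_1\geq2$, so it contains $(2,1,1)$. If $s=3$, it even contains $(2,2,1)$. Proposition~\ref{prop:singular} and Corollary~\ref{cor:monotone} provide a singular component.

Let $m=0$. Theorem~\ref{thm:springer} gives the first column, and shows that the shapes in the second column have only iterated bundles as components. The remaining shapes of the first column are $(\lambda_1,\lambda_2,1)$ with $\lambda_1\geq3$ and $\lambda_2\geq2$. They have obstructed components by Proposition~\ref{prop:tworows}(3).
\end{proof}

\section{Action of the degenerate affine Hecke algebra}\label{sec:hecke}

\subsection{An explicit action on cohomology}

The degenerate affine Hecke algebra $\cH_N$ is generated by the group algebra of $S_N$, with simple transpositions $\sigma_i$, and by commuting elements $\xi_1,\ldots,\xi_N$. They satisfy
\[
\xi_{i+1}\sigma_i-\sigma_i\xi_i=1,\qquad \sigma_i\xi_j=\xi_j\sigma_i\quad(j\neq i,i+1).
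\]
In particular, $S_N$ and $\xi_N$ generate $\cH_N$.

Fix distinct rational numbers $\alpha_1,\ldots,\alpha_s$. Let $Z$ be the set of points of $\{\alpha_1,\ldots,\alpha_s\}^N$ in which each $\alpha_a$ occurs at least $\mu_a$ times. We filter the ring $\C[Z]$ of functions on $Z$ by degree in the coordinates $x_1,\ldots,x_N$. Its associated graded ring is a quotient of
\[
A=\C[x_1,\ldots,x_N]/(x_1^s,\ldots,x_N^s).
\]

\begin{thm}\label{thm:cohomology}
The following statements are known.
\begin{enumerate}
\item Sending $x_i$ to $-c_1(F_i/F_{i-1})$ gives isomorphisms $A\cong H^*(Y_N)$ and $\gr\C[Z]\cong H^*(Y)$ \cite{Gri21,GLW24}. The group $S_N$ acts by permuting the variables.
\item The graded multiplicity of the Specht module of shape $\nu$ in $H^*(\spr_\lambda)$ is $q^{\nn(\lambda)}\KF_{\nu\lambda}(q^{-1})$ \cite{HoSp77,GaPr92}.
\end{enumerate}
\end{thm}

For $t\in\C$ put
\[
\theta_t=(t+s-1)\,x_N^{s-1}+\sum_{i=1}^{N-1}\sum_{c=1}^{s-1}x_i^{c}\,x_N^{s-1-c}.
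\]

\begin{thm}\label{thm:action}
For every $t\in\C$, the action of $S_N$ on $A$ extends to a degree preserving action of $\cH_N$ such that
\begin{equation}\label{eq:action}
\xi_N\cdot(fx_N^j)=\begin{cases}f\theta_t&\text{if }j=s-1,\\0&\text{if }0\leq j<s-1,\end{cases}
\qquad f\in\C[x_1,\ldots,x_{N-1}].
\end{equation}
For $t=m$, this action descends to the quotient $H^*(\dspr_{\lambda,m})$.
\end{thm}

\subsection{Comparison with a tensor space}

As in \cite{LVW24}, the link to representation theory is a tensor space. We make the comparison through $\C[Z]$, which avoids the need for a diagrammatic basis.

Let $\Pi(x)=\prod_a(x-\alpha_a)$ and $U=\C[x]/(\Pi)$. Let $u_1,\ldots,u_s$ be the basis of $U$ with $u_a(\alpha_b)=\delta_{ab}$, and let $y_1,\ldots,y_s$ be the dual basis. Weights of $\mathfrak{gl}(U)$ and matrix units $E_{ab}$ refer to this basis. Put
\[
T=U^{\otimes N}\otimes S^mU^*,\qquad \Omega=\sum_{a,b}E_{ab}\otimes E_{ba}.
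\]
The algebra $\cH_N$ acts on $T$, commuting with $\mathfrak{gl}(U)$: the group $S_N$ permutes the first $N$ factors, and $\xi_i$ acts by $-\sum_{i<j\leq N+1}\Omega_{ij}$. Up to reversing the factors and a sign, this is the action of \cite{ArSu98}. Explicitly,
\begin{equation}\label{eq:casimir}
\xi_N(v\otimes u_b\otimes g)=\sum_a v\otimes u_a\otimes y_a\frac{\partial g}{\partial y_b}.
\end{equation}

Let $U_\nu$ be the simple $\mathfrak{gl}(U)$-module of highest weight $\nu$. Since $S^mU^*\otimes\det^m\cong U_{(m^{s-1})}$, we have
\begin{equation}\label{eq:SW}
T\otimes{\det}^m\cong\bigoplus_\nu U_\nu\otimes L_\nu .
\end{equation}
Here $\nu$ runs through the partitions of $n$ with at most $s$ rows which contain $(m^{s-1})$. The $L_\nu$ are the calibrated $\cH_N$-modules of skew shape $\nu/(m^{s-1})$. They are simple and pairwise nonisomorphic, and they restrict to the skew Specht modules, see \cite{Suz98,Ram03}. In our normalization, $L_\nu$ has a basis indexed by standard tableaux, on which $\xi_{N+1-i}$ acts by $m$ minus the content of the box containing $i$.

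Set $\eta_a=y_a/\Pi'(\alpha_a)$ and $\tau=\sum_a\eta_a$. Lagrange interpolation gives $\tau(x^j)=\delta_{j,s-1}$ for $0\leq j\leq s-1$. For $p=(\alpha_{a_1},\ldots,\alpha_{a_N})\in Z$, let $\gamma_a(p)=\#\{i\mid a_i=a\}-\mu_a$. The vectors
\[
v_p=u_{a_1}\otimes\cdots\otimes u_{a_N}\otimes\prod_a\frac{\eta_a^{\gamma_a(p)}}{\gamma_a(p)!}\qquad(p\in Z)
\]
form a basis of the weight space $T_\mu$. Taking coefficients in this basis identifies $T_\mu$ with $\C[Z]$, compatibly with $S_N$. We view polynomials in $x_1,\ldots,x_N$ as elements of $U^{\otimes N}$. The projection $\pr\colon T\to T_\mu$ along the other weight spaces then satisfies
\begin{equation}\label{eq:restriction}
\pr(f\otimes\tau^m/m!)=f|_Z.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
Let $f\in\C[x_1,\ldots,x_{N-1}]$ and $0\leq j\leq s-1$. By \eqref{eq:casimir},
\[
\xi_N\Bigl(fx_N^j\otimes\frac{\tau^m}{m!}\Bigr)=\delta_{j,s-1}\sum_af\otimes u_a\otimes y_a\frac{\tau^{m-1}}{(m-1)!},
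\]
where the right side is zero if $m=0$. If $p_N=\alpha_a$, the coefficient of $v_p$ on the right is $\delta_{j,s-1}f(p)\Pi'(\alpha_a)\gamma_a(p)$.

Let $\Pi[x,y]=(\Pi(x)-\Pi(y))/(x-y)$, so that $\Pi[\alpha_b,\alpha_a]=\delta_{ab}\Pi'(\alpha_a)$. The polynomial
\[
\widetilde\theta=\sum_{i=1}^N\Pi[x_i,x_N]-\sum_{b=1}^s\mu_b\,\Pi[\alpha_b,x_N]
\]
takes the value $\Pi'(\alpha_a)\gamma_a(p)$ at $p$. It has degree at most $s-1$, and its part of degree $s-1$ is
\[
\sum_{i=1}^N\sum_{c=0}^{s-1}x_i^cx_N^{s-1-c}-(N-m)x_N^{s-1}=\theta_m.
\]
As $\xi_N$ commutes with $\pr$, equation \eqref{eq:restriction} shows that $\xi_N(fx_N^j)=\delta_{j,s-1}f\widetilde\theta$ in $\C[Z]$. The functions of degree at most $d$ are spanned by the monomials of degree at most $d$ with all exponents less than $s$. So $\cH_N$ preserves the filtration of $\C[Z]$, and it acts on $\gr\C[Z]=H^*(Y)$ by \eqref{eq:action} with $t=m$.

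This computation on $\gr\C[Z]$ is valid for every weight $\mu\in\mathbb Z^s$ whose entries sum to $N-m$. Take $m\geq N$ and $\mu=(0,\ldots,0,N-m)$. Then $Z=\{\alpha_1,\ldots,\alpha_s\}^N$ and $\gr\C[Z]=A$. Hence \eqref{eq:action} defines an action on $A$ for all integers $t\geq N$. The defining relations of $\cH_N$ are polynomial identities in $t$, so they hold for all $t$.
\end{proof}

\subsection{Decomposition into simple modules}

Let $\mathsf d\in\mathfrak{gl}(U)$ be given by $\mathsf d(x^j)=jx^j$ for $0\leq j\leq s-1$. For a rational representation $W$ of $GL(U)$, let $W^{\leq d}$ be the sum of the eigenspaces of $\mathsf d$ with eigenvalue at most $d$. We filter each weight space of $W$ by the projections of the spaces $W^{\leq d}$. This is a dual form of the filtration studied by Brylinski \cite{Bry89}, although we will not need her results.

\begin{lem}\label{lem:filtration}
The projection of $T^{\leq d-m(s-1)}$ to $T_\mu=\C[Z]$ is the space of functions of degree at most $d$.
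\end{lem}

\begin{proof}
For $0\leq j\leq s-1$ put $\tau_j=\sum_a\alpha_a^j\eta_a$. Then $\tau_j(x^i)=\tau(x^{i+j})$, which is $0$ for $i+j<s-1$ and $1$ for $i+j=s-1$. Thus $\tau_0,\ldots,\tau_j$ is a basis of $(U^*)^{\leq j-(s-1)}$. It follows that $T^{\leq d-m(s-1)}$ is spanned by the vectors
\[
f\otimes\tau_{j_1}\cdots\tau_{j_m},\qquad \deg f+j_1+\cdots+j_m\leq d.
\]
By \eqref{eq:restriction}, its projection contains all functions of degree at most $d$.

Conversely, the coefficient of $v_p$ in such a vector is
\[
f(p)\sum_{\sigma\in S_m}t_{\sigma(1)}^{j_1}\cdots t_{\sigma(m)}^{j_m},
\]
where the list $t_1,\ldots,t_m$ contains $\alpha_a$ exactly $\gamma_a(p)$ times. The sum is symmetric in the $t_i$. It is therefore a fixed polynomial, of weighted degree $j_1+\cdots+j_m$, in the power sums
\[
\sum_{i=1}^m t_i^c=\sum_{i=1}^Np_i^c-\sum_{a=1}^s\mu_a\alpha_a^c .
\]
So the coefficient is a polynomial of degree at most $d$ in $p$.
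\end{proof}

\begin{thm}\label{thm:decomp}
Write $\KF_{\nu\lambda}(q)=\sum_j k_{\nu\lambda}^{(j)}q^j$. For all $j$ there is an isomorphism of $\cH_N$-modules
\[
H^{2(D-j)}(\dspr_{\lambda,m})\cong\bigoplus_\nu L_\nu^{\oplus k_{\nu\lambda}^{(j)}},
\]
with $\nu$ as in \eqref{eq:SW}. In particular, $H^{2D}(\dspr_{\lambda,m})\cong L_\lambda$ is simple.
\end{thm}

\begin{proof}
Let $g_{\nu\lambda}(q)$ be the graded dimension of $\gr(U_\nu)_\lambda$. It does not depend on $m$. Tensoring with $\det^m$ turns the weight $\mu$ into $\lambda$ and adds $m\binom s2$ to the eigenvalues of $\mathsf d$. Note that $m\binom s2-m(s-1)=\nn(\lambda)-D$.

Both $\mathsf d$ and the weight projections act on \eqref{eq:SW} through the factors $U_\nu$. By Lemma~\ref{lem:filtration}, the module $H^*(Y)=\gr\C[Z]$ is thus a direct sum of the $L_\nu$, with graded multiplicities $q^{D-\nn(\lambda)}g_{\nu\lambda}(q)$.

Apply this conclusion to the same $\lambda$ with $m=0$. In that case the $L_\nu$ restrict to the distinct Specht modules of $S_n$. Theorem~\ref{thm:cohomology}(2) gives $g_{\nu\lambda}(q)=q^{\nn(\lambda)}\KF_{\nu\lambda}(q^{-1})$. So for every $m$ the graded multiplicity of $L_\nu$ is $q^D\KF_{\nu\lambda}(q^{-1})$. The last assertion follows from $\KF_{\nu\lambda}(0)=\delta_{\nu\lambda}$.
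\end{proof}

\begin{cor}\label{cor:simple}
All nonzero $H^{2d}(\dspr_{\lambda,m})$ are simple $\cH_N$-modules if and only if $s\leq2$, or $(\lambda,m)=((1^s),1)$, or $(\lambda,m)=((1,1,1),0)$.
\end{cor}

\begin{proof}
For $s=2$, use Theorem~\ref{thm:decomp}: the polynomial $\KF_{(n-d,d),(n-k,k)}(q)$ is $q^{k-d}$ for $d\leq k$, and zero otherwise. In the other listed cases $Y$ is a projective space or the flag variety of $\C^3$, and every nonzero degree is already simple over $S_N$.

In the remaining cases $s\geq3$, and either $m\geq1$ and $N\geq2$, or $m=0$ and $n\geq4$. On a module killed by $\xi_N$, every $S_N$-submodule is an $\cH_N$-submodule.

If $m\geq1$, then for each $i$ there are two points of $Z$ which differ only in coordinate $i$. So $x_1,\ldots,x_N$ is a basis of $H^2(Y)$. This permutation representation is reducible, and $\xi_N$ kills it by \eqref{eq:action}.

If $m=0$, then $\xi_N=0$ by \eqref{eq:casimir}. As $\kappa=(n-2,1,1)$ dominates $\lambda$, the graded $S_n$-module $H^*(\spr_\kappa)$ is a quotient of $H^*(\spr_\lambda)$ \cite{GaPr92}. We have $\nn(\kappa)=3$, $\KF_{(n-1,1),\kappa}(q)=q+q^2$ and $\KF_{(n-2,2),\kappa}(q)=q$. Hence $H^4(\spr_\lambda)$ contains two distinct Specht modules.
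\end{proof}

\begin{rem}
The algebra $\cH_N$ has an anti-automorphism fixing its generators. Transposition therefore makes $H_*(Y)$ a submodule of $H_*(Y_N)$, with the same simplicity properties as $H^*(Y)$. For $s=2$, let $(l_I)$ be the basis dual to the monomials $\prod_{i\in I}x_i$. The transpose of \eqref{eq:action}, with $t=m$, sends $l_I$ to $(m+1)l_I$ if $N\in I$, and to $\sum_{i\in I}l_{(I\setminus\{i\})\cup\{N\}}$ otherwise. This is exactly the operator on line diagrams in \cite[Section 6]{LVW24}.
\end{rem}

\end{document}
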